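\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oK}{\bar{K}}

\title{Ramified covers of abelian varieties over infinite Galois extensions}
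\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero. We determine exactly which abelian varieties over $K^{\ab}$ have the weak Hilbert property. Over any abelian extension of $K$, we replace the infinite rank hypothesis of Bary-Soroker, Fehm and Petersen by a single jump of the rank. With no hypothesis on ranks, we show that every abelian variety over a Galois extension $L\neq\oK$ of $K$ has the weak Hilbert property over a finite extension of $L$. This proves a conjecture of Javanpeykar for such fields, among them $\QQ^{\ab}$, and we disprove the conjecture for general Hilbertian fields. We also characterize the Hilbert property over nilpotent extensions and over subfields of torsion fields.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By Hilbert's irreducibility theorem, finitely many nontrivial covers of the projective line over a number field never account for all of its rational points. For other varieties one can ask this either for all covers or only for the ramified ones:

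\begin{definition}[\cite{CTS,Serre,CZ}]
A smooth proper variety $X$ over a field $L$ of characteristic zero has the \emph{Hilbert property} HP if $X(L)\setminus\bigcup_i\pi_i(Y_i(L))$ is Zariski-dense for any finitely many covers $\pi_i\colon Y_i\to X$ of degree at least $2$. It has the \emph{weak Hilbert property} WHP if this holds whenever all $\pi_i$ are ramified. The field $L$ is \emph{Hilbertian} if $\PP^1_L$ has HP.
\end{definition}

Throughout, $K$ is a finitely generated field of characteristic zero, and a \emph{quotient} of an abelian variety is a \emph{nonzero} homomorphic image. Over $K$, the weak Mordell--Weil theorem prevents nonzero abelian varieties from having HP, but Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} proved that they have WHP as soon as their rational points are dense. Many infinite extensions of $K$ are Hilbertian, by theorems of Kuyk \cite{Kuyk}, Weissauer \cite{Weissauer}, Haran \cite{Haran} and Jarden \cite{Jarden}. The first analogue for abelian varieties was the following.

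\begin{theorem}[Bary-Soroker--Fehm--Petersen {\cite[Theorem 1.4]{BFP}}]\label{thm:BFP}
Let $A$ be an abelian variety over $K$ and $L/K$ an abelian extension. If every quotient of $A_L$ has infinite rank over $L$, then $A_L$ has WHP.
\end{theorem}

This hypothesis is hard to check: whether it always holds for $K=\QQ$ and $L=\QQ^{\ab}$ is an open problem of Frey and Jarden \cite{FreyJarden}. Nor is it necessary, since WHP persists in extensions with finitely generated Galois group \cite{BFPsmall}. We show that one jump of the rank is enough.

\begin{theorem}\label{thm:abelian}
Let $L/K$ be an abelian extension and $A$ an abelian variety over $L$. Assume that
\begin{enumerate}[{\rm(1)}]
\item every quotient of $A$ has positive rank over $L$, and
\item $\rk A'(L)>\rk A'(K)$ for every abelian variety $A'$ over $K$ such that $A'_L$ is a quotient of $A$.
\end{enumerate}
Then $A$ has WHP.
\end{theorem}

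\begin{corollary}\label{cor:jump}
Let $A$ be an abelian variety over $K$ with $A(K)$ Zariski-dense, and let $L/K$ be an abelian extension. If every $K$-simple factor of $A$ has larger rank over $L$ than over $K$, then $A_L$ has WHP.
\end{corollary}

For example, if a simple abelian variety over $\QQ$ and one of its nontrivial quadratic twists have positive rank, then it has WHP over $\QQ^{\ab}$. For the maximal abelian extension we obtain a complete answer.

\begin{theorem}\label{thm:exact}
An abelian variety $A$ over $L=K^{\ab}$ has WHP if and only if $A(L)$ is Zariski-dense and $A'(L)/A'(K)$ is infinite for every abelian variety $A'$ over $K$ such that $A'_L$ is a quotient of $A$.
\end{theorem}

The necessity is essentially \cite[Remark 4.16]{BFP}; what is new is that there is no other obstruction. One may hope to dispense with ranks altogether by allowing a finite extension of the ground field:

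\begin{conjecture}[Javanpeykar {\cite[Conjecture 1.2]{Jav}}]\label{conj}
Every abelian variety over a Hilbertian field $L$ of characteristic zero has WHP over some finite extension of $L$.
\end{conjecture}

This is known for finitely generated fields \cite{CDJLZ} and for function fields \cite{Jav}. For $\QQ^{\ab}$ it was known only under a positive answer to the Frey--Jarden problem, see \cite{Jav} and the survey \cite{FehmJav}. We prove an analogue of Weissauer's theorem.

\begin{theorem}\label{thm:potential}
Let $L/K$ be an algebraic extension whose Galois closure is not algebraically closed. Then every abelian variety over $L$ has WHP over some finite extension of $L$. In particular, Conjecture~\ref{conj} holds for every Hilbertian field that is Galois over a finitely generated field, such as $\QQ^{\ab}$.
\end{theorem}

If the ranks are infinite, both the class of fields and the conclusion of Theorem~\ref{thm:BFP} can be improved. We call a Galois extension \emph{nilpotent} if its group is nilpotent of finite class.

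\begin{theorem}\label{thm:tor}
Let $N/K$ be a nilpotent extension, $B$ an abelian variety over $K$, and $L$ any field with $K\subseteq L\subseteq N(B_{\tor})$. Let $A$ be an abelian variety over $L$.
\begin{enumerate}[{\rm(a)}]
\item If every quotient of $A$ has infinite rank over $L$, then $A$ has WHP.
\item $A$ has HP if and only if $\alpha(A'(L))$ has infinite index in $A(L)$ for every isogeny $\alpha\colon A'\to A$ over $L$ of degree at least $2$.
\item If $L/K$ is Galois, then every quotient of $A$ has infinite rank over $L$ if and only if $A$ is isogenous to an abelian variety with HP.
\end{enumerate}
\end{theorem}

Part (a) contains Theorem~\ref{thm:BFP} and the theorem \cite[Theorem 1.7]{BFP} on elliptic curves over torsion fields. It also contains the generalization of the latter by Gajda and Petersen \cite[Theorem 5.1]{GP}, in which $K$ is a number field, $L=K(B_{\tor})$, and $A$ is geometrically simple and of infinite rank already over $K\QQ^{\ab}$. Their finite generation theorem enters our proof. The restrictions on $L$ in the last two theorems cannot simply be dropped:

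\begin{theorem}\label{thm:counter}
\begin{enumerate}[{\rm(a)}]
\item There is a Galois extension $L$ of $\QQ(u,v)$ with metabelian group over which every elliptic curve defined over $\QQ$ has infinite rank but does not have WHP.
\item There is a Hilbertian field $L$ of characteristic zero such that no nonzero abelian variety over a finite extension of $L$ has WHP. Thus Conjecture~\ref{conj} is false in general.
\end{enumerate}
\end{theorem}

The field in (a) is Hilbertian by Kuyk's theorem, so the results of \cite{BFW} on towers of abelian extensions do not carry over to abelian varieties of infinite rank.

We do not decide whether every abelian variety over $\QQ^{\ab}$ has WHP over $\QQ^{\ab}$ itself, and we do not solve the Frey--Jarden problem. Our results show that what remains is purely a question about ranks:

\begin{corollary}\label{cor:Qab}
All abelian varieties over $\QQ^{\ab}$ have WHP if and only if $\rk A(\QQ^{\ab})>\rk A(\QQ)$ for every nonzero abelian variety $A$ over $\QQ$. Each of them is isogenous to one with HP if and only if $\rk A(\QQ^{\ab})=\infty$ for every such $A$.
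\end{corollary}

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:strategy} explains and proves the criterion on which the positive results rest. Theorems~\ref{thm:abelian} and~\ref{thm:exact} are proved in Section~\ref{sec:abelian}, Theorem~\ref{thm:potential} in Section~\ref{sec:galois}, Theorem~\ref{thm:tor} in Section~\ref{sec:tor}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Definitions and preliminaries}\label{sec:prelim}

\noindent
Algebraic extensions of $K$ are taken inside a fixed algebraic closure $\oK$, and $\Gal(L)=\Gal(\oK/L)$. An abelian variety $A$ over such a field $L$ is tacitly given a model over a finite subextension of $L/K$, and other fields of definition of $A$ are assumed to contain that subextension. We write $A_{\tor}$ for the torsion subgroup of $A(\oK)$. For $\sigma\in\Gal(K)$ and a variety $X$ over $\oK$ we have the conjugate variety $X^\sigma$ and the bijection $\sigma\colon X(\oK)\to X^\sigma(\oK)$. In a group we put
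$$
\tau^\sigma=\sigma^{-1}\tau\sigma,\qquad[\tau,\sigma]=\tau^{-1}\tau^\sigma,\qquad[\tau,\sigma_1,\dots,\sigma_c]=[[\tau,\sigma_1,\dots,\sigma_{c-1}],\sigma_c].
$$
For profinite groups, finite generation is meant topologically.

We use the following classical facts. The group $A(M)$ is finitely generated for finitely generated $M$ (Mordell--Weil--N\'eron). An \'etale cover of an abelian variety with a rational point is an isogeny followed by a translation (Serre--Lang). No group is a finite union of cosets of subgroups of infinite index (Neumann \cite{Neumann}). If $R$ is a finitely generated subring of $K$, then for infinitely many primes $p$ there is an embedding $K\to\QQ_p$ that maps $R$ into $\ZZ_p$ (Cassels \cite{Cassels}).

\begin{definition}
A \emph{cover} is a finite surjective morphism of normal integral varieties. It is \emph{ramified} if it is not \'etale. If $A$ is an abelian variety over $L$, a subset of $A(L)$ is \emph{strongly thin} in $A$ if it lies in the union of a proper closed subset and finitely many sets $\pi(Y(L))$ with $\pi\colon Y\to A$ a ramified cover.
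\end{definition}

Thus $A$ has WHP if and only if $A(L)$ is not strongly thin. Only geometrically integral $Y$ matter, since otherwise $Y(L)=\emptyset$.

\begin{lemma}\label{lem:basic}
Let $A$ be an abelian variety over $L$ and $T\subseteq A(L)$.
\begin{enumerate}[{\rm(a)}]
\item Let $g\colon A'\to A$ be an epimorphism of abelian varieties followed by a translation. If $Y\to A$ is a ramified cover, then every connected component of $g^*Y$ is a ramified cover of $A'$. Hence if $T$ is strongly thin, so is $\{x\in A'(L):g(x)\in T\}$.
\item If $T$ is strongly thin in $A$ and $L'/L$ is algebraic, then $T$ is strongly thin in $A_{L'}$. The converse holds if $L'/L$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $g$ is smooth and proper, so each component is normal and maps onto $Y$, and the ramification locus is compatible with base change. The first part of (b) follows by base change, and the converse is \cite[Lemma 2.1]{BFPsmall}.
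\end{proof}

\begin{definition}
Let $A$ be an abelian variety over an algebraic extension $M$ of $K$ and $\Gamma$ a finite group. A \emph{$\Gamma$-cover} is a geometrically integral Galois cover $W\to A$ over $M$ with group $\Gamma$, acting from the right. By its \emph{inertia groups} we mean those of the prime divisors of $W_{\oK}$. It is \emph{fully ramified} if it has no nontrivial \'etale subcover. By purity of the branch locus, this means that the inertia groups generate $\Gamma$.
\end{definition}

If $x\in A(\oK)$ is not a branch point and $w\in W(\oK)$ lies above $x$, then $\tau w=w\cdot\varphi_x(\tau)$ defines a homomorphism
$$
\varphi_x\colon\Gal(M(x))\to\Gamma,
$$
which up to conjugation does not depend on $w$. For $x\in A(M)$, it is surjective if and only if the fiber over $x$ is integral. If $\varphi_{\sigma x}$ is formed with the cover $W^\sigma$ and the point $\sigma w$, then $\tau\sigma w=\sigma\tau^\sigma w$ gives
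\begin{equation}\label{eq:conj}
\varphi_{\sigma x}(\tau)=\varphi_x(\tau^\sigma).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{CDJLZ}}]\label{thm:CDJLZ}
Let $A$ be an abelian variety over a finitely generated field $M$ of characteristic zero, $\Omega\le A(M)$ a Zariski-dense subgroup, and $W\to A$ a fully ramified $\Gamma$-cover. Then the fiber over $x$ is integral for all $x$ in some coset of a finite index subgroup of $\Omega$, in particular for a Zariski-dense set of $x\in\Omega$.
\end{theorem}

\begin{lemma}\label{lem:pullback}
Let $Z\to A$ be a Galois cover of an abelian variety over $\oK$, and let $\Theta$ be the subgroup generated by its inertia groups. There is $n\ge1$ such that every connected component of $[n]^*Z$ is a fully ramified $\Theta$-cover of $A$.
\end{lemma}

\begin{proof}
The cover $Z/\Theta\to A$ is \'etale, so some $[n]$ factors through it. Then the stabilizer of a component $W$ of $[n]^*Z$ lies in the normal subgroup $\Theta$. As $W\to Z$ is \'etale and surjective, $W$ has the same inertia groups as $Z$, and these generate $\Theta$.
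\end{proof}

The following reduction is a variant of \cite[Lemma 3.1]{BFP}.

\begin{lemma}\label{lem:reduction}
Let $L/K$ be algebraic, $A$ an abelian variety over $L$ and $\Lambda\le A(L)$. Assume that for every fully ramified $\Gamma$-cover of $A$ over a finite extension $M$ of $K$, the set of $x\in\Lambda$ with $\varphi_x(\Gal(LM))=\Gamma$ is Zariski-dense. Then $\Lambda$ is not strongly thin in $A$.
\end{lemma}

\begin{proof}
Let $Y_i\to A$ be finitely many geometrically integral ramified covers, and let $Z\to A_{\oK}$ be a Galois cover dominating them. Take $n$ as in Lemma~\ref{lem:pullback}. The components of $[n]^*Z$ are all isomorphic over $A_{\oK}$ to one fully ramified $\Gamma$-cover $W$. Every geometric component of $[n]^*Y_i$ is ramified, hence isomorphic to $W/\Gamma'$ for some $\Gamma'\neq\Gamma$. Choose $M$ such that all these objects and isomorphisms are defined over $M$. If $\varphi_x(\Gal(LM))=\Gamma$, then $x$ does not lift to an $LM$-point of any such $W/\Gamma'$, so $nx\in\Lambda$ does not lift to any $Y_i(L)$. These points $nx$ are Zariski-dense.
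\end{proof}

Finally we adapt the product theorem \cite[Theorem 1.9]{CDJLZ}, with multiplication by $n$ in place of the Chevalley--Weil theorem.

\begin{lemma}\label{lem:product}
If two abelian varieties $A_1,A_2$ over an algebraic extension $L$ of $K$ have WHP, then so does every abelian variety isogenous to $A_1\times A_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) it suffices to treat $A=A_1\times A_2$. Let $Y_i\to A$ be finitely many geometrically integral ramified covers and $U\subseteq A$ a nonempty open set. Let $I$ be the set of those $i$ whose branch locus dominates $A_2$. For $i\in I$, the geometric components of the generic fiber of $Y_i\to A_2$ are conjugate, so all of them are ramified covers of $A_1$. By spreading out, there is a nonempty open $V\subseteq A_2$ such that for $i\in I$ and $x_2\in V(L)$, the restriction of $Y_i$ to $A_1\times\{x_2\}$ is a disjoint union of ramified covers. We shrink $V$ so that it lies in the projection of $U$ and so that $Y_i$ is \'etale over $A_1\times V$ for $i\notin I$.

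The geometric fundamental group of $A_1\times V$ is the product of those of the factors \cite[X.1.7]{SGA1}. Hence there is $n\geq1$ such that for each $i\notin I$ the pullback of $Y_i$ along $[n]\times\mathrm{id}$ becomes isomorphic, over a finite extension $L'$ of $L$, to $A_1\times Y_i'$ with $Y_i'$ a disjoint union of covers of $(A_2)_{L'}$. These covers are ramified by Lemma~\ref{lem:basic}(a). By Lemma~\ref{lem:basic}(b) some $x_2\in V(L)$ lifts to no $Y_i'(L')$. By Lemma~\ref{lem:basic}(a), $nA_1(L)$ is not strongly thin, so there is $x_1\in nA_1(L)$ such that $(x_1,x_2)$ lies in $U$ and does not lift to $Y_i(L)$ for $i\in I$. By the choice of $x_2$ it does not lift for $i\notin I$ either.
\end{proof}

\section{Strategy of proof}\label{sec:strategy}

\noindent
Suppose that $L/K$ is abelian and that we want $x\in A(L)$ with $\varphi_x(\Gal(L))=\Gamma$ for a given $\Gamma$-cover $W$. We compare $x$ with a conjugate $\sigma x$. If the pairs $(x,\sigma x)$ fill up enough of $A\times A^\sigma$, then Theorem~\ref{thm:CDJLZ} and (\ref{eq:conj}) provide $x$ and $\tau$ with $\varphi_x(\tau)=\gamma$ prescribed and $\varphi_x(\tau^\sigma)=1$. The commutator $[\tau,\sigma]$ lies in $\Gal(L)$ and is mapped to $\gamma^{-1}$.

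Commutators are used in this way by Haran \cite{Haran} and in \cite[Lemma 4.11]{BFP}. The proof in \cite{BFP}, however, first enlarges $K$ to a field of definition of $W$. This can make any given finite set of points rational, which is why infinite rank is needed there. We keep $K$ fixed and let $\sigma$ act on $W$ as well. We also do not ask for $W$ and $W^\sigma$ to be independent. Instead we produce one inertia group at a time, with a different $\sigma$ for each component of the branch locus.

\begin{definition}
Let $A$ be an abelian variety over an algebraic extension $L$ of $K$. A \emph{geometric quotient} of $A$ is an epimorphism $f\colon A_{\oK}\to C$ onto a nonzero abelian variety over $\oK$. Let $\Omega\le A(L)$ be finitely generated and Zariski-dense. We say that $\sigma\in\Gal(K)$ \emph{moves $f$ on $\Omega$} if there is no $\beta\in\Hom(A_{\oK}^\sigma,C)\otimes\QQ$ with
$$
f(x)=\beta(\sigma x)\ \text{ in }C(\oK)\otimes\QQ\quad\text{for all }x\in\Omega.
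$$
\end{definition}

This property is preserved if $\Omega$ is enlarged or replaced by a subgroup of finite index. Note also that an element of $\Hom(A_{\oK},C)\otimes\QQ$ is determined by the map $\Omega\to C(\oK)\otimes\QQ$ it induces, because the finite index subgroups of $\Omega$ are dense.

\begin{proposition}\label{prop:criterion}
Let $N/K$ be a Galois extension, $N_1/N$ a Galois extension with finitely generated group, and $K\subseteq L\subseteq N_1$. Let $A$ be an abelian variety over $L$ and $\Lambda\le A(L)$. Assume that for every geometric quotient $f$ of $A$ there are a finitely generated Zariski-dense $\Omega\le\Lambda$ and elements $\sigma_1,\dots,\sigma_c\in\Gal(K)$, $c\ge1$, such that
\begin{enumerate}[{\rm(i)}]
\item $\sigma_I:=\sigma_{i_1}\cdots\sigma_{i_k}$ moves $f$ on $\Omega$ for every nonempty $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,c\}$, and
\item $[\tau,\sigma_1,\dots,\sigma_c]\in\Gal(N)$ for every $\tau\in\Gal(K)$.
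\end{enumerate}
Then $\Lambda$ is not strongly thin in $A$.
\end{proposition}

\begin{proof}
The group $\Lambda$ is Zariski-dense, and we check the assumption of Lemma~\ref{lem:reduction}. Let $W\to A$ be a fully ramified $\Gamma$-cover over a finite extension $M_0$ of $K$, where $\Gamma\ne1$ without loss of generality. Let $D\subseteq A_{\oK}$ be its branch locus, with irreducible components $D_1,\dots,D_r$. These are divisors. The stabilizer of $D_j$ under translation is a proper algebraic subgroup, and dividing by its identity component gives a geometric quotient $f_j\colon A_{\oK}\to C_j$. We apply the hypothesis to each $f_j$, with the same $\Omega$ for all $j$, and denote by $\Sigma_j$ the resulting set of products $\sigma_I$, $I\neq\emptyset$. Put $\Sigma=\{1\}\cup\Sigma_1\cup\dots\cup\Sigma_r$.

\emph{Step 1: Inertia.} In this step everything is over $\oK$. Let
$$
\iota\colon\Omega\to\prod_{\sigma\in\Sigma}A^\sigma(\oK),\qquad x\mapsto(\sigma x)_{\sigma}.
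$$
After passing to a finite index subgroup of $\Omega$, the Zariski closure $X$ of $\iota(\Omega)$ is an abelian variety. The projections $p_\sigma\colon X\to A^\sigma$ are surjective since $\sigma\Omega$ is dense, so they are smooth. The fiber product of the $p_\sigma^*W^\sigma$ is a $\Gamma^\Sigma$-torsor over $X^\circ=X\setminus\bigcup_\sigma p_\sigma^{-1}(D^\sigma)$. Let $Z$ be the normalization of $X$ in one of its connected components. Then $Z\to X$ is a Galois cover whose group is a subgroup of $\Gamma^\Sigma$. Let $\Theta\le\Gamma^\Sigma$ be the subgroup generated by its inertia groups. We claim:
\begin{itemize}
\item[$(*)$] For every $j$ and every element $\gamma$ of an inertia group of $W$ above $D_j$, there is $\theta=(\theta_\sigma)\in\Theta$ with $\theta_1=\gamma$ and $\theta_\sigma=1$ for all $\sigma\in\Sigma_j$.
\end{itemize}
Indeed, let $J$ be such an inertia group. The map $Z\to W$ is the composite of a Galois cover $Z\to W_1$, where $W_1$ is a component of $p_1^*W$, and the smooth surjection $W_1\to W$. Hence $J=\pr_1(J')$ for an inertia group $J'$ of $Z$ above some irreducible component $E$ of $p_1^{-1}(D_j)$. Let $\sigma\in\Sigma_j$. To see that $\pr_\sigma(J')=1$, it suffices to show that $E\not\subseteq p_\sigma^{-1}(D^\sigma)$.

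If this fails, then $E$ is an irreducible component of $p_\sigma^{-1}(D^\sigma)$, so it is stable under translation by the connected group $R=(\ker p_\sigma)^0$. As $p_1(E)=D_j$, the group $p_1(R)$ stabilizes $D_j$, and so $f_j\circ p_1$ vanishes on $R$. Since $X/R\to A^\sigma$ is an isogeny, $f_j\circ p_1=\beta\circ p_\sigma$ for some $\beta\in\Hom(A^\sigma,C_j)\otimes\QQ$. Evaluating on $\iota(\Omega)$ shows that $\sigma$ does not move $f_j$, contrary to (i). This proves $(*)$. Note that $(*)$ then also holds for every conjugate of $\Theta$ in $\Gamma^\Sigma$.

\emph{Step 2: Specialization.} By Lemma~\ref{lem:pullback}, some $[n]^*Z$ has a component $W'$ that is a fully ramified $\Theta$-cover of $X$. Let $M_1=M_0(\Omega)$, a finite extension of $K$. The group $\Gal(N_1M_1/NM_1)$ is open in $\Gal(N_1/N)$, hence finitely generated. We can therefore choose a finite Galois extension $M/K$ containing $M_1$ such that
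\begin{equation}\label{eq:small}
NM\text{ contains all subextensions of }N_1M_1/NM_1\text{ of degree at most }|\Gamma|.
\end{equation}
Then $\iota(\Omega)\subseteq X(M)$. We enlarge $M$ so that the $\Theta$-cover $W'$ and the maps $W'\to W^\sigma$ are defined over $M$.

By Theorem~\ref{thm:CDJLZ}, there is a Zariski-dense set of points $\iota(y)$, $y\in\Omega$, with $n\iota(y)\in X^\circ$ and with integral fiber in $W'$. The points $x=ny\in\Lambda$ are dense in $A$. Fix one of them. By (\ref{eq:conj}), the homomorphism
$$
\psi\colon\Gal(M)\to\Gamma^\Sigma,\qquad\tau\mapsto(\varphi_x(\tau^\sigma))_{\sigma\in\Sigma},
$$
describes the Galois action on the fiber of our torsor over $\iota(x)$. Its image is therefore conjugate to $\Theta$.

\emph{Step 3: Commutators.} Let $\gamma$ lie in an inertia group above $D_j$, and let $\sigma_1,\dots,\sigma_c$ be the elements chosen for $f_j$. By $(*)$ there is $\tau\in\Gal(M)$ with $\varphi_x(\tau)=\gamma$ and $\varphi_x(\tau^{\sigma_I})=1$ for all $I\ne\emptyset$. By induction on $c$, the commutator $\rho=[\tau,\sigma_1,\dots,\sigma_c]$ is a product of factors $(\tau^{\sigma_I})^{\pm1}$, one for each subset $I\subseteq\{1,\dots,c\}$, where $\sigma_\emptyset=1$. All factors lie in the normal subgroup $\Gal(M)$. Hence $\varphi_x(\rho)=\gamma^{\pm1}$, and $\rho\in\Gal(NM)$ by (ii). As the inertia groups generate $\Gamma$, we get $\varphi_x(\Gal(NM))=\Gamma$.

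Thus $\varphi_x$ cuts out a Galois extension $F/NM_1$ with group $\Gamma$ and $F\cap NM=NM_1$. By (\ref{eq:small}) we have $F\cap N_1M_1\subseteq NM$, so $F\cap N_1M_1=NM_1$ and $\varphi_x(\Gal(N_1M_1))=\Gamma$. Since $LM_0\subseteq N_1M_1$, this is what Lemma~\ref{lem:reduction} requires.
\end{proof}

\section{Abelian extensions}\label{sec:abelian}

\noindent
We first show that a quotient that is not moved descends to $K$, together with its points.

\begin{lemma}\label{lem:descent}
Let $L/K$ be algebraic, $A$ an abelian variety over $L$, and $\Lambda\le A(L)$ a subgroup containing a finitely generated Zariski-dense subgroup $\Omega_0$. Let $f\colon A_{\oK}\to C$ be a geometric quotient that no $\sigma\in\Gal(K)$ moves on any finitely generated Zariski-dense $\Omega\le\Lambda$. Then there are a nonzero abelian variety $A'$ over $K$ and an epimorphism $g\colon A\to A'_L$ such that every element of $g(\Lambda)$ has a nonzero multiple in $A'(K)$.
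\end{lemma}

\begin{proof}
Let $M/K$ be a finite Galois extension over which $A$, $C$, $f$ and the points of $\Omega_0$ are defined. Let $\sigma\in\Gal(K)$, and let $\Omega$ be finitely generated with $\Omega_0\le\Omega\le\Lambda$. As $\sigma^{-1}$ does not move $f$ on $\Omega$, there is $\beta_\sigma\in\Hom(A_{\oK},C^\sigma)\otimes\QQ$ with
\begin{equation}\label{eq:beta}
\sigma(f(x))=\beta_\sigma(x)\quad\text{in }C^\sigma(\oK)\otimes\QQ
\end{equation}
for $x\in\Omega$. Since $\beta_\sigma$ is determined by its values on $\Omega_0$, it depends neither on $\Omega$ nor on anything but $\sigma|_M$, and (\ref{eq:beta}) holds for all $x\in\Lambda$. For $\sigma\in\Gal(M)$ we have $\beta_\sigma=f$. So for $x\in\Lambda$ the class of $f(x)$ in $C(\oK)\otimes\QQ$ is $\Gal(M)$-invariant, and taking a trace shows that it lies in $C(M)\otimes\QQ$.

Let $R=\Res_{M/K}C$. Then $R_{\oK}=\prod_{\sigma\in\Gal(M/K)}C^\sigma$ and $R(K)=\{(\sigma z)_\sigma:z\in C(M)\}$. For a sufficiently divisible $m\geq1$, the tuple $g=(m\beta_\sigma)_\sigma$ is a homomorphism $A_{\oK}\to R_{\oK}$ with $g(\Omega_0)\subseteq R(K)$. By (\ref{eq:beta}) every element of $g(\Lambda)$ has a nonzero multiple in $R(K)$. The image $A'$ of $g$ is nonzero, and it is defined over $K$ because it is the Zariski closure of $g(\Omega_0)$. Finally, $g$ maps the dense set $\Omega_0\subseteq A(L)$ into $A'(L)$, so it is defined over $L$.
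\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By (1), each simple factor of $A$ has an $L$-point of infinite order, which generates a dense subgroup of that factor. So $A(L)$ contains a finitely generated Zariski-dense subgroup. If $g\colon A\to A'_L$ is an epimorphism, then $g(A(L))\otimes\QQ=A'(L)\otimes\QQ$ by Poincar\'e reducibility. Hence by (2) the conclusion of Lemma~\ref{lem:descent} is false for $\Lambda=A(L)$, and every geometric quotient is moved by some $\sigma$ on some $\Omega$. As $[\tau,\sigma]\in\Gal(L)$ for all $\tau\in\Gal(K)$, Proposition~\ref{prop:criterion} applies with $N=N_1=L$ and $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Condition (1) holds because $A(K)$ is finitely generated and dense. Suppose that $g\colon A_L\to A'_L$ is an epimorphism with $A'\neq0$ and $\rk A'(L)=\rk A'(K)$. A nonzero multiple of $g$ maps $A(K)$ into $A'(K)$ and is therefore defined over $K$. Then $A'$ is $K$-isogenous to a product of simple factors of $A$, which contradicts the hypothesis. So (2) holds.
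\end{proof}

For Theorem~\ref{thm:exact} we must also treat factors of rank zero whose torsion points are dense. For these, Theorem~\ref{thm:CDJLZ} is not available. We combine the translated covers of \cite{BFP} with reduction of torsion points modulo a prime, a technique from \cite{Zannier,CDJLZ}.

\begin{proposition}\label{prop:torsion}
Let $L/K$ be an abelian extension and $A$ an abelian variety over $L$ with $A_{\tor}\subseteq A(L)$. Then $A$ has WHP.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:reduction} to $\Lambda=A_{\tor}$. After replacing $K$ by a finite extension, we are given a fully ramified $\Gamma$-cover $W\to A$ over $K$, and it suffices to find a dense set of $x\in A_{\tor}$ with $\varphi_x(\Gal(K^{\ab}))=\Gamma$. Write $\Gamma=\{\gamma_0,\dots,\gamma_h\}$ with $\gamma_0=1$, and let $D\subseteq A_{\oK}$ be the branch locus. The set $S$ of all $a\in A(\oK)$ for which $D$ and $D+a$ have a common component is a finite union of cosets of proper abelian subvarieties. We may assume that these subvarieties are defined over $K$.

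Choose an embedding $K\to\QQ_\ell$ under which $A$ has good reduction, and extend it to $\oK$. Let $\sigma\in\Gal(K)$ be the restriction of an inertia element whose $\ell$-adic cyclotomic character $\chi(\sigma)$ has infinite order. Then $\sigma$ fixes all torsion points of order prime to $\ell$. On the $\ell$-adic Tate module of a quotient $C$ of $A$ over $K$ it has determinant $\chi(\sigma)^{\dim C}$. So for $i\ne k$ the endomorphism $\sigma^i-\sigma^k$ of the divisible group $C[\ell^\infty]$ is nonzero and has infinite image. By Neumann's lemma there is $t\in A[\ell^\infty]$ such that the points $t_i=\sigma^it$ satisfy $t_i-t_k\notin S$ for $0\le i<k\le h$. The pullbacks of $W$ under the translations by $t_0,\dots,t_h$ then have branch loci without common components. Hence the normalization $W'$ of their fiber product is a fully ramified $\Gamma'$-cover of $A$ over $K_1=K(t_0,\dots,t_h)$, where $\Gamma'=\Gamma^{h+1}$ \cite[Lemma 3.3]{BFP}. We write $\varphi'_z$ for its associated homomorphisms.

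Let $U\subseteq A_{K_1}$ be a nonempty open set disjoint from the branch locus of $W'$. We claim that there are a torsion point $z\in U(\oK)$ of order prime to $\ell$ and an element $\tau\in\Gal(K_1(z))$ such that $\varphi'_z(\tau)$ is conjugate to $\theta=(\gamma_0,\dots,\gamma_h)$.

By spreading out and Cassels' theorem, there is an embedding $K_1\to\QQ_p$ with $p\ne\ell$ such that the following holds over $\ZZ_p$. The variety $A$ extends to an abelian scheme. The cover $W'$ extends to a finite scheme over it with $\Gamma'$-action, whose special fiber $\bar W$ is normal and geometrically integral. The set $U$ extends to an open subscheme, with special fiber $\bar U\neq\emptyset$, over which this finite scheme is a $\Gamma'$-torsor.

The group $\Gamma'$ is generated by elements that have a geometric fixed point on $W'$, and hence on $\bar W$. So $\bar W\to\bar A$ has no nontrivial \'etale subcover, even geometrically. Each $[m]$ on $\bar A$ is a purely inseparable isogeny followed by an \'etale one, so the torsor $[m]^*\bar W$ over $[m]^{-1}(\bar U)$ is geometrically connected. We take for $m$ the order of the $\{p,\ell\}$-primary part of $\bar A(\FF_p)$.

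Let $r$ be a large prime. Frobenius acts on the $p$-power and $\ell$-power torsion of $\bar A$ through a profinite group whose order has only finitely many prime divisors. So $\bar A(\FF_{p^r})$ has the same $\{p,\ell\}$-primary part as $\bar A(\FF_p)$. By the Chebotarev theorem for varieties over finite fields \cite{Lang}, some $\bar y\in[m]^{-1}(\bar U)(\FF_{p^r})$ has the class of $\theta$ as its Frobenius class in $[m]^*\bar W$. The point $m\bar y\in\bar U(\FF_{p^r})$ has order prime to $p\ell$. It lifts to a torsion point $z$ of the same order over the unramified extension of $\QQ_p$ of degree $r$. A Frobenius element of that extension restricts to the required $\tau$, which proves the claim.

Put $x=z+t$. Then $\sigma^ix=z+t_i$, so $\varphi_{\sigma^ix}(\tau)$ is conjugate to $\gamma_i$. By (\ref{eq:conj}), $\varphi_x(\tau)=1$ and $\varphi_x(\tau^{\sigma^i})$ is conjugate to $\gamma_i$. Hence so is $\varphi_x([\tau,\sigma^i])$. The subgroup $\varphi_x(\Gal(K^{\ab}))$ thus meets every conjugacy class of $\Gamma$, so it equals $\Gamma$. As $U$ can be shrunk at will, these points $x$ are dense.
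\end{proof}

\begin{lemma}\label{lem:zarhin}
If $A$ is a simple abelian variety over $L=K^{\ab}$, then $A(L)\cap A_{\tor}$ is finite or equal to $A_{\tor}$.
\end{lemma}

\begin{proof}
Zarhin \cite{Zarhin} proved that if a simple abelian variety $X$ over a number field $k$ has infinitely many torsion points over $k^{\ab}$, then $\mathrm{End}_k(X)\otimes\QQ$ is a field of degree $2\dim X$. In that case $X_{\tor}\subseteq X(k^{\ab})$. The same holds over $K$. Indeed, by a theorem of Serre (see \cite[\S1]{Noot}), $X$ has a specialization over a number field with the same $\ell$-adic Galois image, and hence by Faltings \cite{Faltings} with the same endomorphism algebra. Moreover, torsion points over $K^{\ab}$ specialize injectively to points over abelian extensions.

Now let $A$ be defined over a finite subextension $M$ of $L/K$ and have infinitely many torsion points over $L$. Then so do $\Res_{M/K}A$ and one of its $K$-simple factors $X$, so $X_{\tor}\subseteq X(L)$. Some conjugate $A^\sigma$ is a quotient of $X_L$. Thus $A^\sigma_{\tor}\subseteq A^\sigma(L)$, and therefore $A_{\tor}\subseteq A(L)$.
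\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Density is clearly necessary. Suppose that $A'_L$ is a quotient of $A$ and that $A'(L)/A'(K)$ is finite. Adjoining the square root of a function with a simple zero gives a ramified double cover $Y\to A'$ over $K$, and every point of $A'(K)$ lifts to $Y(L)$. So $A'(L)$, a finite union of translates of $A'(K)$, is strongly thin. By Lemma~\ref{lem:basic}(a), $A$ does not have WHP.

Conversely, assume the two conditions. By Lemma~\ref{lem:zarhin}, $A$ is isogenous to $A_1\times A_2$, where $A_1(L)$ has finite torsion and $(A_2)_{\tor}\subseteq A_2(L)$. By Proposition~\ref{prop:torsion}, $A_2$ has WHP. Each quotient of $A_1$ has dense $L$-points and finite torsion over $L$, so it has positive rank. Suppose that $A'_L$ is a quotient of $A_1$ with $\rk A'(L)=\rk A'(K)$, and let $e$ be the order of the torsion subgroup of $A'(L)$. For $x\in A'(L)$ and $\sigma\in\Gal(L/K)$ the point $\sigma x-x$ is torsion, so $ex\in A'(K)$. Then $A'(L)$ is finitely generated and $A'(L)/A'(K)$ is finite, contrary to our assumption. Hence $A_1$ has WHP by Theorem~\ref{thm:abelian}, and $A$ has WHP by Lemma~\ref{lem:product}.
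\end{proof}

\begin{remark}
The same arguments describe the finitely generated Zariski-dense subgroups $\Omega\le A(K^{\ab})$ that are strongly thin. By Proposition~\ref{prop:criterion}, Lemma~\ref{lem:descent} and the first paragraph of the last proof, they are exactly those with $g(\Omega)\subseteq A'(K)$ for some nonzero $A'$ over $K$ and some epimorphism $g\colon A\to A'_{K^{\ab}}$.
\end{remark}

\section{Arbitrary Galois extensions}\label{sec:galois}

\noindent
If $N/K$ is Galois and $\sigma\in\Gal(N)$, then $[\tau,\sigma]\in\Gal(N)$ for all $\tau\in\Gal(K)$. So for Theorem~\ref{thm:potential} we only need points on which $\sigma$ acts generically.

\begin{lemma}\label{lem:generic}
Let $A$ be an abelian variety over a finite extension $M$ of $K$ and $1\ne\sigma\in\Gal(M)$. There is a finitely generated subgroup $\Omega\le A(\oK)$ such that $\{(x,\sigma x):x\in\Omega\}$ is Zariski-dense in $A\times A$.
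\end{lemma}

\begin{proof}
Write $\iota(x)=(x,\sigma x)$. Choose $\Omega$ such that the identity component $X$ of the Zariski closure of $\iota(\Omega)$ has maximal dimension. Then for every $x\in A(\oK)$ the image of $\iota(x)$ in $C=(A\times A)_{\oK}/X$ is torsion.

Choose a finite surjective morphism $h\colon A\to\PP^d$ over $M$ and an element $b\in\oK$ with $\sigma b\ne b$. Let $T\subseteq A(\oK)$ be the preimage of $\mathbb{A}^d(M(b))$. The pairs $(u+bv,\,u+\sigma(b)v)$ with $u,v\in M^d$ are dense in $\PP^d\times\PP^d$ and lie in $(h\times h)(\iota(T))$. So $\iota(T)$ is dense in $A\times A$.

The points of $T$ have bounded degree over $M$. Hence the image of $\iota(T)$ in $C$ consists of torsion points of bounded degree over a finitely generated field of definition of $C$. There are only finitely many such points: that field embeds into some $\QQ_p$, which has finitely many extensions of each degree, and $C$ has finite torsion over each of them. So $C$ has a finite dense subset, and $C=0$.
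\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Let $N\ne\oK$ be the Galois closure of $L/K$, and choose $1\ne\sigma\in\Gal(N)$. Let $A$ be an abelian variety over $L$. It is defined over a finite subextension $M$ of $L/K$, which is fixed by $\sigma$. Take $\Omega$ as in Lemma~\ref{lem:generic}. Then $\sigma$ moves every geometric quotient $f$ on $\Omega$, since otherwise the pairs $(x,\sigma x)$ would lie in the kernel of a nonzero homomorphism $(mf,-m\beta)$ on $A\times A$. The finite extension $L(\Omega)$ of $L$ is contained in a finite Galois extension $N_1$ of $N$. By Proposition~\ref{prop:criterion} with $c=1$, the group $\Omega$ is not strongly thin in $A_{L(\Omega)}$, so $A_{L(\Omega)}$ has WHP. The last assertion follows because Hilbertian fields are not algebraically closed.
\end{proof}

\section{Torsion fields of abelian varieties}\label{sec:tor}

\noindent
In this section $N$, $B$ and $L$ are as in Theorem~\ref{thm:tor}, and $\Gal(N/K)$ has class at most $c$, where $c\ge1$. We need the following special case of \cite[Theorem 4.2(d)]{GP}.

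\begin{theorem}[Gajda--Petersen]\label{thm:GP}
There is a finite extension $K'/K$ such that $\Gal(N'(B_{\tor})/N')$ is finitely generated for every prosolvable Galois extension $N'/K'$ containing $(K')^{\ab}$.
\end{theorem}

The next lemma is used only for part (c). It extends a theorem of Larsen \cite{Larsen} on torsion fields, and its proof is an iterated form of Sah's lemma.

\begin{lemma}\label{lem:kummer}
Let $A$ be an abelian variety over $K$ and $M/K$ a finite extension. The group of all $x\in A(L)$ that have a nonzero multiple in $A(M)$ is finitely generated modulo torsion.
\end{lemma}

\begin{proof}
By Serre's theorem on homotheties \cite[Th\'eor\`eme 3]{Wintenberger}, applied to a specialization of $A\times B$ over a number field, there is $e\ge1$ such that for each $u\in\hat{\ZZ}^\times$ some element of $\Gal(M)$ acts on $(A\times B)_{\tor}$ as $u^e$. Let $u$ have component $3$ at the prime $2$ and component $2$ at all odd primes. Let $\sigma\in\Gal(M)$ act as $a=u^e$. Then $(a-1)\hat\ZZ=m\hat\ZZ$ for an integer $m\ge1$.

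Let $x$ be as in the statement. The group $\Gal(M)$ acts on $x+A_{\tor}$. An element $\rho$ that fixes $A_{\tor}$ pointwise acts there as translation by $t(\rho)=\rho x-x$, and $t([\rho,\sigma])=(a^{-1}-1)t(\rho)$. Now let $\tau\in\Gal(M)$. The commutator $[\tau,\sigma]$ fixes $(A\times B)_{\tor}$ pointwise. So $[\tau,\sigma,\dots,\sigma]$, with $c$ entries $\sigma$, is trivial on $N(B_{\tor})\supseteq L$. It follows that $m^{c-1}t([\tau,\sigma])=0$. In other words, $y=m^{c-1}x$ satisfies $\tau\sigma y=\sigma\tau y$, which can be rewritten as
$$
(a-1)(\tau y-y)=(\tau-1)(\sigma y-y).
$$
Write $m=b(a-1)$ with $b\in\hat\ZZ$. Then $my-b(\sigma y-y)$ is fixed by every $\tau$. So $m^cx\in A(M)+A_{\tor}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
(a) Take $K'$ from Theorem~\ref{thm:GP}, and put $N'=N(K')^{\ab}$ and $N_1=N'(B_{\tor})$. We apply Proposition~\ref{prop:criterion} to the tower $K'\subseteq N'\subseteq N_1$, the field $LK'$ and the group $\Lambda=A(L)$. By Lemma~\ref{lem:basic}(b) this will prove (a). Since $\Gal(N'/K')$ has class at most $c$, condition (ii) holds for any $\sigma_1,\dots,\sigma_c\in\Gal(K')$.

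Let $\Omega_0\le\Lambda$ be finitely generated and dense, and let $f\colon A_{\oK}\to C$ be a geometric quotient. Choose a simple abelian subvariety $A_1\subseteq A$ over $L$ on which $f$ is nonzero. The Zariski closure of $A_1(L)\cap\ker f$ is a proper algebraic subgroup of $A_1$ defined over $L$, so it is finite. Therefore $f(\Lambda)$ has infinite rank.

Let $M/K'$ be a finite extension over which $A$, $C$, $f$ and the points of $\Omega_0$ are defined. For finitely generated $\Omega$ with $\Omega_0\le\Omega\le\Lambda$, let $V\le\Gal(M)$ be the open subgroup that fixes $f(\Omega)\otimes\QQ$ pointwise. An open subgroup fixes only a finite-dimensional subspace of $C(\oK)\otimes\QQ$, so we can enlarge $\Omega$ until $V$ has index at least $2^c$. Every $\sigma\in\Gal(M)\setminus V$ moves $f$ on $\Omega$. Indeed, if $f(x)=\beta(\sigma x)$ on $\Omega$, then restricting to $\Omega_0$ gives $\beta=f$, and so $\sigma\in V$.

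Now choose $\sigma_1,\dots,\sigma_c\in\Gal(M)$ successively, with $\sigma_k$ outside the at most $2^{k-1}$ cosets $\sigma_I^{-1}V$, $I\subseteq\{1,\dots,k-1\}$. Then $\sigma_I\notin V$ for all nonempty $I$, which is (i).

(b) If $\alpha(A'(L))$ has finite index for an isogeny $\alpha$ of degree at least $2$, then finitely many translates of $\alpha$ cover $A(L)$, and $A$ does not have HP.

Conversely, assume that all these indices are infinite. We first show that every quotient $C$ of $A$ has infinite rank. We may assume that $A\to C$ has connected kernel. The pullback of $[2]\colon C\to C$ is then an isogeny onto $A$ of degree at least $2$, whose image on $L$-points is the preimage of $2C(L)$. So $C(L)/2C(L)$ is infinite. This is impossible for an abelian group of finite rank with finitely many points of order $2$. Hence $A$ has WHP by (a).

Now consider finitely many covers of degree at least $2$, each with an $L$-point. For the \'etale ones, the images of the $L$-points are cosets of subgroups of infinite index, and all these subgroups contain $nA(L)$ for a suitable $n\geq1$. By Neumann's lemma some coset $a+nA(L)$ is disjoint from these images. By Lemma~\ref{lem:basic}(a) this coset is not strongly thin, so a dense subset of it avoids the images of the ramified covers as well. Thus $A$ has HP.

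(c) By the proof of (b), HP implies that all quotients have infinite rank, and the latter property is invariant under isogeny. Conversely, assume that all quotients of $A$ have infinite rank, but that no abelian variety isogenous to $A$ has HP. Enlarging $K$ inside $L$, we may assume that $A$ has a model $A_0$ over $K$.

Suppose that $A_i$ over $K$ is isogenous to $A_0$. By (b), there is an isogeny $\alpha$ onto $(A_i)_L$ of degree at least $2$ with finite cokernel on $L$-points. Since $L/K$ is Galois, its finitely many conjugates have the same property. Their fiber product over $A_i$ descends to an algebraic group over $K$, whose identity component we call $A_{i+1}$. Then $A_{i+1}\to A_i$ is a $K$-isogeny with finite cokernel on $L$-points. It has degree at least $2$, as it factors through $\alpha$ over $L$.

This gives an infinite chain $\dots\to A_1\to A_0$. An isogeny class over $K$ contains only finitely many isomorphism classes, by Faltings \cite{Faltings} and Zarhin's trick. So some $X=A_i$ admits an isogeny $\phi\colon X\to X$ over $K$ of degree at least $2$ with finite cokernel on $X(L)$.

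Let $\Lambda$ be $X(L)$ modulo torsion. For a finite subextension $M$ of $L/K$, let $\Lambda_M\le\Lambda$ be the saturation of the image of $X(M)$. It is a lattice by Lemma~\ref{lem:kummer}. As $\phi$ is invertible on $\Lambda\otimes\QQ$ and on $\Lambda_M\otimes\QQ$, we have $\phi\Lambda\cap\Lambda_M=\phi\Lambda_M$. Hence
\begin{equation}\label{eq:det}
|\det(\phi|_{\Lambda_M})|=(\Lambda_M:\phi\Lambda_M)\le(\Lambda:\phi\Lambda)<\infty.
\end{equation}
On the other hand, the characteristic polynomial of $\phi$ has constant term $\deg\phi$, so it has a monic irreducible factor $P$ with integer coefficients and $|P(0)|\ge2$. The identity component of $\ker P(\phi)$ is a nonzero abelian subvariety of $X$, so it has infinite rank over $L$. Thus, as $M$ grows, arbitrarily high powers of $P$ divide the characteristic polynomial of $\phi|_{\Lambda_M}$. This contradicts (\ref{eq:det}).
\end{proof}

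\begin{proof}[Proof of Corollary~\ref{cor:Qab}]
An abelian variety $C$ over $\QQ^{\ab}$ is defined over an abelian number field $M$, and $(\Res_{M/\QQ}C)(\QQ^{\ab})\cong C(\QQ^{\ab})^{[M:\QQ]}$. So if all nonzero abelian varieties over $\QQ$ have positive, respectively infinite, rank over $\QQ^{\ab}$, then so do all those over $\QQ^{\ab}$. The second equivalence now follows from Theorem~\ref{thm:tor}(c), and the ``if'' part of the first from Theorem~\ref{thm:abelian}.

Finally, $A(\QQ^{\ab})$ has finite torsion by Ribet \cite{Ribet}. So if $A\neq0$ and $\rk A(\QQ^{\ab})=\rk A(\QQ)$, then $A(\QQ^{\ab})/A(\QQ)$ is finite, as in the proof of Theorem~\ref{thm:exact}. By that theorem, $A_{\QQ^{\ab}}$ does not have WHP.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\noindent
For a field $k$ of characteristic zero and independent variables $u,v$, put
$$
F(k)=k(u,v)\bigl(\sqrt{u+av+a^2}:a\in k\bigr).
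$$
We will see that passing from $k$ to $F(k)$ makes $A(k)$ strongly thin without creating new points. The surfaces involved are those that occur in B\"uchi's problem, cf.~\cite{Vojta}.

Call a $k$-variety $V$ \emph{regular} if it is smooth, projective and geometrically integral and $H^0(V,\Omega^1_V)=0$. (This is the classical meaning of the word for surfaces.) The property is geometric and is preserved by products. If $V$ is regular, then every rational map from $V$ to an abelian variety $A$ over $k$ is constant, so $A(k(V))=A(k)$.

\begin{lemma}\label{lem:buchi}
\begin{enumerate}[{\rm(a)}]
\item $F(k)$ is the union of the function fields of a directed system of regular surfaces $S_T$ over $k$ with surjective transition morphisms.
\item If $A$ is a nonzero abelian variety over $k$ and $L\supseteq F(k)$, then $A(k)$ is strongly thin in $A_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T\subseteq k$ be finite with $n=|T|\ge2$. Let $S_T\subseteq\PP^n$ be the preimage, under coordinatewise squaring, of the plane of all points $(z:(u+av+a^2z)_{a\in T})$. Any three coordinates are linearly independent on this plane. Hence at most two coordinates vanish at any point of $S_T$, and $S_T$ is cut out by $n-2$ diagonal quadrics whose coefficient matrix has no vanishing maximal minor. By the Jacobian criterion $S_T$ is a smooth complete intersection surface, so it is regular. Its function field is $k(u,v)(\sqrt{u+av+a^2}:a\in T)$, and the transition morphisms forget coordinates.

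(b) Choose a nonconstant $\xi\in k(A)$. Over $\bar L$ we have $u+v\xi+\xi^2=(\xi-r_1)(\xi-r_2)$ with $r_1\neq r_2$ transcendental over $k$, so this function has a simple zero along some divisor. Its square root therefore defines a ramified double cover $Y\to A_L$. If $\xi$ is defined at $x\in A(k)$, then $u+v\xi(x)+\xi(x)^2$ is a nonzero square in $L$, so $x$ lifts to $Y(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(a) Let $k$ be the compositum of all quadratic number fields, and let $L=F(k)$. Then $L/\QQ(u,v)$ is Galois, and both $L/k(u,v)$ and $k(u,v)/\QQ(u,v)$ are abelian. Every elliptic curve $E$ over $\QQ$ has infinite rank over $k$, by the proof of \cite[Theorem 2.2]{FreyJarden}. By Lemma~\ref{lem:buchi}, $E(L)=E(k)$, and this set is strongly thin in $E_L$.

(b) We construct fields $\QQ=L_0\subseteq L_1\subseteq\cdots$ as follows. For a finite extension $k/L_n$, the Weil restrictions $\Res_{k/L_n}S_T$ form a directed system of regular $L_n$-varieties with surjective transition morphisms. Let $F_k$ be the union of their function fields. Let $t_n$ be a new variable, and let $L_{n+1}$ be the fraction field of the tensor product over $L_n$ of $L_n(t_n)$ and all the $F_k$.

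Then $L_{n+1}$ is a directed union of function fields of regular $L_n$-varieties, and $L_n(t_n)$ is algebraically closed in $L_{n+1}$. Moreover, for every finite extension $k/L_n$:
\begin{enumerate}[(1)]
\item $A(kL_{n+1})=A(k)$ for every abelian variety $A$ over $k$;
\item $kL_{n+1}$ contains a copy of $F(k)$, by the compatible projections $(\Res_{k/L_n}S_T)_k\to S_T$.
\end{enumerate}
Let $L=\bigcup_nL_n$. Each $L_n(t_n)$ is algebraically closed in $L$. If $f\in L[X,Y]$ is irreducible and of positive degree in $Y$, then for all large $n$ the polynomial $f(t_n,Y)$ is irreducible over $L_n(t_n)$, and hence over $L$. So $L$ is Hilbertian.

Now let $A$ be a nonzero abelian variety over a finite extension $L'$ of $L$. There are $n$ and a finite extension $k/L_n$ such that $L'=kL$ and $A$ is defined over $k$. Applying (1) to the finite extensions $kL_m/L_m$ for $m\ge n$ gives $A(L')=A(k)$. By (2) and Lemma~\ref{lem:buchi}(b), this set is strongly thin in $A$.
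\end{proof}

\begin{remark}
The field in Theorem~\ref{thm:counter}(b) has infinite transcendence degree. We do not know whether Conjecture~\ref{conj} holds for those Hilbertian algebraic extensions of $\QQ$ whose Galois closure is $\bar\QQ$. By Theorem~\ref{thm:potential}, this is the only open case among algebraic extensions of $\QQ$.
\end{remark}

\end{document}
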